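\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\Md}{\mathcal{M}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Oq}{\mathcal{O}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\textbf{Homological stability for skein modules of Heegaard splittings}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Kauffman bracket skein module of a closed $3$-manifold is the tensor product of the skein modules of two handlebodies over the skein algebra of a Heegaard surface.
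We prove that over $\mathbb{Q}(A)$ the corresponding group $\Tor_i$ is independent of the splitting once the genus is at least $i/2+2$, and that over $\mathbb{Z}[A^{\pm1}]$ no bound on the genus suffices.
\end{abstract}

\section{Introduction}

Fix a commutative ring $R$ and a unit $A\in R$. The {\it Kauffman bracket skein module} $\Sk_R(N)$ of an oriented $3$-manifold $N$ is spanned over $R$ by the isotopy classes of framed links in $N$, the empty link included, subject to
$$L_\times=AL_0+A^{-1}L_\infty, \qquad L\sqcup\bigcirc=-(A^2+A^{-2})L.$$
Here $L_0,L_\infty$ are the two smoothings of a crossing of $L_\times$. If $\Sigma$ is an oriented surface, stacking turns $\Sk_R(\Sigma)=\Sk_R(\Sigma\times[0,1])$ into an algebra, which acts on the skein module of any $3$-manifold bounded by $\Sigma$.

Let $M$ be a closed connected oriented $3$-manifold. For a Heegaard splitting $M=H'\cup_\Sigma H$, put
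$$T_i(M,\Sigma;R)=\Tor_i^{\Sk_R(\Sigma)}\big(\Sk_R(H'),\Sk_R(H)\big).$$
McLendon \cite{Mc06} introduced these groups in 2006, in the form of Hochschild homology, and proved that $T_0(M,\Sigma;R)=\Sk_R(M)$. This leaves the problem of whether the higher groups are also invariants of $M$.

Other homological extensions of the skein module were proposed by Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK98}, and recently by Tian and Wang \cite{TW26} and by Bai \cite{Ba26}. The closest earlier work is that of Gunningham, Jordan and Safronov \cite{GJS23}, who express the generic skein module through the larger {\it internal} skein algebra of a one-holed Heegaard surface, together with Bai's derived skein module, whose homology can be nonzero in infinitely many degrees. For the ordinary skein algebra, we know of no earlier invariance result in positive degrees.

We solve the problem for the two usual choices of coefficients. Write $\kk=\mathbb{Q}(A)$. Our results are as follows.

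\begin{thm}\label{thm:stable}
There are $\kk$-vector spaces $\Hh_i(M)$, $i\ge0$, depending up to isomorphism only on $M$, with the following property. Each Heegaard splitting of $M$ of genus $g\ge2$ gives a linear map
$$T_i(M,\Sigma;\kk)\to\Hh_i(M),$$
which is bijective for $i\le 2g-4$ and surjective for $i=2g-3$.

In particular, $T_i(M,\Sigma;\kk)$ is the same for all splittings of genus at least $i/2+2$.
\end{thm}

The splittings are not required to be stabilized.

\begin{thm}\label{thm:period}
If $M$ has a Heegaard splitting of genus $g_0$, then $\Hh_i(M)\cong\Hh_{i-4}(M)$ for all $i\ge 3g_0+2$. Moreover, for $i\ge0$,
$$\Hh_i(S^3)\cong\begin{cases}\kk,&4\mid i,\\ 0,&4\nmid i.\end{cases}$$
\end{thm}

Thus $T_4(S^3,\Sigma;\kk)$ is one-dimensional in each genus $g\ge4$. Since it vanishes in genus $0$, some hypothesis on the genus is needed in Theorem \ref{thm:stable}. We do not prove that our range is optimal.

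\begin{thm}\label{thm:integral}
Let $\Sigma_g$ be the standard Heegaard surface of genus $g$ in $S^3$. The module $T_1(S^3,\Sigma_g;\mathbb{Z}[A^{\pm1}])$ is torsion for $g\ge3$. Its specialization to $\mathbb{C}$ at $A=-1$ has finite dimension at least $g^2$. In particular, these modules do not stabilize as $g\to\infty$.
\end{thm}

The proof of Theorem \ref{thm:stable} compares $\Tor$ over the skein algebra with $\Tor$ over the skein category. In Section 2 we replace the attachment of a $2$-handle by a chain complex, and give two conditions under which this complex has no higher homology. In Section 3 we deduce that $\Tor$ over the skein category is unchanged by stabilization. We then use a relation in the surface braid group to show that the skein algebra sees everything involving fewer than $2g-2$ marked points; this gives Theorem \ref{thm:stable} and Theorem \ref{thm:period}. Section 4 proves Theorem \ref{thm:integral}.

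\begin{nota}
Put $I=[0,1]$ and $q=A^2$. In Sections 2 and 3 the coefficient ring is $\kk$, and is omitted. Manifolds are compact and oriented. Complexes are graded homologically, and $\Hh_i(M)=0$ for $i<0$.

For a closed connected surface $\Sigma$, let $\Sigma^\circ$ be the complement of an open disk. A simple closed curve in a surface and an annular neighborhood of it are denoted by the same letter.
\end{nota}

\section{Attaching $2$-handles}

\subsection{Fundamentals}

A {\it marking} of a surface is a finite set of interior points, each equipped with a nonzero tangent vector. For a marking $x$ of $\partial N$, let $\Sk(N;x)$ be the skein module of framed tangles in $N$ with boundary $x$.

The {\it skein category} $\Cat(F)$ of a surface $F$ has the markings of $F$ as objects, and $\Sk(F\times I;x\times0\cup y\times1)$ as the space of morphisms from $x$ to $y$. The endomorphism algebra of $\emptyset$ is $\Sk(F)$. When $F$ is connected, markings of equal cardinality are isomorphic. A left (resp. right) {\it $\Cat(F)$-module} is a covariant (resp. contravariant) linear functor to vector spaces. The projective modules are the direct summands of direct sums of representable ones.

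Denote the assignment $x\mapsto\Sk(N;x)$ by $\Md(N)$. If $F\subset\partial N$ is a subsurface and a marking $x$ outside $F$ is fixed, then $y\mapsto\Sk(N;x\cup y)$ is a $\Cat(F)$-module, which we denote by $\Md(N;x)$. It is a left module if $N$ lies below $F$, and a right module if $N$ lies above $F$. We use Walker's gluing formula \cite{Wa06} (see also \cite{GJS23}): if $N'$ and $N$ are glued along a common subsurface $F$ of their boundaries, then
\begin{align}
\Sk(N'\cup_FN;x'\cup x)\cong\Md(N';x')\otimes_{\Cat(F)}\Md(N;x).  \label{eq:glue}
\end{align}

For a disk $D$, the category $\Cat(D)$ is the Temperley--Lieb category. Its modules form a semisimple category, equivalent to the category $\mathcal{U}$ of locally finite $U_q(\mathfrak{sl}_2)$-modules of type $1$. Let $V_n$ be the simple module of dimension $n+1$. The marking with $n$ points represents $V_1^{\otimes n}$.

\begin{lem}\label{lem:disk}
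Suppose $N=N_0\cup_DN_1$, where $D$ is a disk, and let $F\subset\partial N_0\setminus D$. Let $x$ be a marking of $\partial N$ outside $F$, and put $x_0=x\cap N_0$. Then the $\Cat(F)$-module $\Md(N;x)$ is a direct sum of direct summands of modules $\Md(N_0;x_0\cup z)$, with $z$ a marking of $D$.
\end{lem}

\begin{proof}
By semisimplicity, $\Md(N_1;x\cap N_1)$ is a direct sum of direct summands of representable $\Cat(D)$-modules. Now apply (\ref{eq:glue}).
\end{proof}

We also need the algebraic description of skein categories in \cite{BBJ18,Co23,GJS23}. Let $F$ be connected with $\partial F\ne\emptyset$, and choose a disk $D\subset F$ meeting $\partial F$ in an arc.

\begin{enumerate}
\item[(A1)] There is an algebra $\Al_F$ in $\mathcal{U}$, the {\it internal skein algebra}, such that restriction to $\Cat(D)$ identifies left $\Cat(F)$-modules with left $\Al_F$-modules in $\mathcal{U}$. The marking with $n$ points represents $\Al_F\otimes V_1^{\otimes n}$. An embedding $F\subset F'$ respecting the disk and the arc induces a homomorphism $\Al_F\to\Al_{F'}$, and $\Cat(F')\otimes_{\Cat(F)}-$ corresponds to $\Al_{F'}\otimes_{\Al_F}-$.

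\item[(A2)] For a disk, $\Al_F=\kk$. For an annulus, $\Al_F$ is the reflection equation algebra $\Oq=\widetilde{\Oq}/(ad-q^2cb-1)$, where $\widetilde{\Oq}$ is generated by $a,b,c,d$ subject to
\begin{alignat*}{2}
ba&=q^2ab, \qquad & bc&=cb+(1-q^{-2})a(d-a),\\
ca&=q^{-2}ac, \qquad & db&=bd+(1-q^{-2})ab,\\
da&=ad, \qquad & cd&=dc+(1-q^{-2})ca.
\end{alignat*}
The graded algebra $\widetilde{\Oq}$ is a domain in which $ad-q^2cb$ and $\tau=q^{-1}a+qd$ are central and invariant, and $b,c,d-a$ span a copy of $V_2$ (see \cite{Ma95}). Capping off the boundary circle that does not meet $D$ induces the counit $a,d\mapsto1$, $b,c\mapsto0$.
\end{enumerate}

The algebra $\Al_F$ has a form over $\mathbb{C}[A^{\pm\frac12}]$, the stated skein algebra \cite{Ha22}, which is free over this ring and natural under the embeddings in (A1). It has the following two properties.

\begin{enumerate}
\item[(A3)] It has an $\mathbb{N}$-filtration whose associated graded algebra is generated by finitely many elements that commute up to powers of $A^{\frac12}$ \cite{LY22}.

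\item[(A4)] When $A^{\frac12}$ is specialized to a root of unity of odd order, it is a finitely generated projective module over a central subalgebra $Z_F\cong\mathbb{C}[\Hom(\pi_1(F),{\rm SL}_2)]$. An embedding $F\subset F'$ maps $Z_F$ into $Z_{F'}$, and up to signs this map is induced by restriction of representations (see \cite{GaJS}, and \cite{BL22,KQ24} for the skein-theoretic form).
\end{enumerate}

\subsection{Resolving a $2$-handle}

Let $\gamma$ be an annulus, and let $\mathcal{B}=\Md(h)$ be the left $\Cat(\gamma)$-module of a $2$-handle $h$ with attaching annulus $\gamma$. If $\gamma$ is the collar of a disk $E$, then $(h,\gamma)\cong(E\times I,\gamma\times1)$. So under (A1) and (A2), $\mathcal{B}$ is the one-dimensional $\Oq$-module $\kk$ given by the counit. Let $\kk_-$ be the one-dimensional module with $a,d\mapsto-1$ and $b,c\mapsto0$.

\begin{lem}\label{lem:koszul}
{\rm(a)} The module $\kk\oplus\kk_-$ has a projective resolution in $\mathcal{U}$ of the form
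$$K^\flat:\qquad 0\to\Oq\to\Oq\otimes V_2\to\Oq\otimes V_2\to\Oq.$$

{\rm(b)} $\Tor_i^{\Oq}(\kk,\kk)$ is $V_0$ for $i=0,3$, and is zero otherwise.
\end{lem}

\begin{proof}
(a) The algebra $\widetilde{\Oq}/(\tau)$ is generated by $a,b,c$ subject to
$$ba=q^2ab, \qquad ca=q^{-2}ac, \qquad bc=cb-(1-q^{-4})a^2.$$
The monomials $a^ib^jc^k$ form a basis, so it is a Koszul algebra, and the minimal resolution of its trivial module has ranks $1,3,3,1$. The generators span $V_2$, and the relations span a $3$-dimensional submodule of $V_2\otimes V_2$. Hence the four generating spaces are $V_0,V_2,V_2,V_0$.

Put $L=\widetilde{\Oq}/(b,c,d-a)=\kk[a]$, and take a minimal graded free resolution of $L$ over $\widetilde{\Oq}$. It can be chosen in $\mathcal{U}$, because $\mathcal{U}$ is semisimple. The central element $\tau$ is a non-zero-divisor on both $\widetilde{\Oq}$ and $L$, and $L/\tau L=\kk$. Reduction modulo $\tau$ therefore gives the minimal resolution above, so the resolution of $L$ has the same generating spaces.

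The central element $ad-q^2cb-1$ is also a non-zero-divisor on $\widetilde{\Oq}$ and on $L$, where it acts as $a^2-1$. Reducing modulo this element, we obtain the required resolution of $L/(a^2-1)=\kk\oplus\kk_-$.

(b) Since $\tau$ acts on $\kk$ and $\kk_-$ by different scalars, $\Tor_\ast^{\Oq}(\kk,\kk_-)=0$. So $\Tor_\ast^{\Oq}(\kk,\kk)$ is the homology of a complex $V_0\to V_2\to V_2\to V_0$. Its outer maps vanish by equivariance. If the middle map vanished too, then $\Tor_1^{\Oq}(\kk,\kk)=J/J^2$ would be $V_2$, where $J$ is the kernel of the counit. But $ba=q^2ab$ gives $b\in J^2$, so the whole span of $b,c,d-a$ lies in $J^2$, and $\dim J/J^2\le1$. Hence the middle map is an isomorphism.
\end{proof}

Fix a projective resolution $K$ of $\mathcal{B}$. Up to homotopy, $K$ is a direct summand of $K^\flat$.

\begin{defn}
Let $\gamma_1,\ldots,\gamma_r\subset\partial N$ be disjoint annuli, each oriented so that $N$ lies above it. Denote by
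$$\Md(N)[\gamma_1,\ldots,\gamma_r]$$
the total complex obtained by tensoring $\Md(N)$ with one copy of $K$ over each $\Cat(\gamma_j)$. It depends on a marking outside the annuli, and it is a complex of $\Cat(F)$-modules for any $F\subset\partial N$ disjoint from them.

Call an annulus $\gamma\subset\partial N$ {\it flat} in $N$ if, for every marking outside $\gamma$, the complex $\Md(N)[\gamma]$ has no homology in positive degrees.
\end{defn}

Let $N(\gamma)$ be the result of attaching a $2$-handle to $N$ along $\gamma$. By (\ref{eq:glue}), the homology of $\Md(N)[\gamma]$ in degree $0$ is $\Md(N(\gamma))$.

\begin{lem}\label{lem:iterate}
If $\gamma_1$ is flat in $N$, then the natural map
$$\Md(N)[\gamma_1,\ldots,\gamma_r]\to\Md(N(\gamma_1))[\gamma_2,\ldots,\gamma_r]$$
is a quasi-isomorphism.
\end{lem}

\begin{proof}
The map $\Md(N)[\gamma_1]\to\Md(N(\gamma_1))$ is a quasi-isomorphism at every marking of $\gamma_2\cup\cdots\cup\gamma_r$. Tensoring with nonnegatively graded complexes of projective modules preserves quasi-isomorphisms.
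\end{proof}

\begin{lem}\label{lem:cancel}
If the core of $\gamma$ meets the boundary of a properly embedded disk in $N$ transversely in one point, then $\gamma$ is flat in $N$.
\end{lem}

\begin{proof}
Let $x$ be a marking outside $\gamma$, and isotope the disk off $x$. A small regular neighborhood $N_0$ of the union of $\gamma$ and the disk is a solid torus, which meets the closure of $N\setminus N_0$ in a disk $D$. Since $(N_0,\gamma)\cong(\gamma\times I,\gamma\times0)$, each $\Md(N_0;z)$ with $z\subset D$ is a representable $\Cat(\gamma)$-module. By Lemma \ref{lem:disk}, $\Md(N;x)$ is projective over $\Cat(\gamma)$.
\end{proof}

\subsection{Closing the hole}

Let $\Sigma$ be a closed connected surface of genus $g$, and put $\delta=\partial\Sigma^\circ\times I$. Then $(\Sigma^\circ\times I)(\delta)=\Sigma\times I$. Lemma \ref{lem:cancel} does not apply to $\delta$. Instead we specialize to roots of unity, in the way one reduces $D$-modules modulo $p$.

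\begin{prop}\label{prop:flat}
If $g\ge2$, then $\delta$ is flat in $\Sigma^\circ\times I$.
\end{prop}

\begin{proof}
{\it Step 1: translation into algebra.} Fix a marking $x$ of $\Sigma^\circ\times0$, and regard $\Md(\Sigma^\circ\times I;x)[\delta]$ as a complex of modules over the skein category of $\Sigma^\circ\times1$. It suffices to prove exactness in positive degrees with $K^\flat$ in place of $K$.

Choose a collar $\mathbb{A}$ of $\partial\Sigma^\circ$ containing $x$, and slide $\delta$ to a thinner collar in $\mathbb{A}\times0$ that misses $x$. Our complex is then $\Cat(\Sigma^\circ)\otimes_{\Cat(\mathbb{A})}G$, where
$$G=\Md(\mathbb{A}\times I;x)\otimes_{\Cat(\delta)}K^\flat.$$
Under (A1), $G$ is a complex of free $\Oq$-modules of finite rank, in degrees $0,\ldots,3$.

There is a diffeomorphism $(\mathbb{A}\times I,\delta)\cong(\delta\times I,\delta\times0)$ carrying $x$ and the disk $D\times1$ into one disk of $\delta\times1$. Hence the value of $G$ at a marking $y$ of $D$ is the value of $K^\flat$ at $x\cup y$, naturally in $y$. By Lemma \ref{lem:koszul}(a), $G$ is exact in positive degrees, and $H_0(G)$ is the sum of two copies of $V_1^{\otimes\#x}$ in $\mathcal{U}$. In particular $H_0(G)$ is finite-dimensional.

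Put $\Al=\Al_{\Sigma^\circ}$, and let $\mu:\Oq\to\Al$ be induced by $\mathbb{A}\subset\Sigma^\circ$. We must show that $\Al\otimes_{\Oq}G$ is exact in positive degrees. For this we may forget the quantum group and extend scalars to $\mathbb{C}(A^{\frac12})$.

{\it Step 2: specialization.} The differentials of $G$ are finite matrices. So $G$ is defined over $\Lambda=\mathbb{C}[A^{\pm\frac12},1/f]$ for some $f\ne0$; from now on we use the forms of $\Oq$ and $\Al$ over $\Lambda$.

By (A3), both algebras are Noetherian, and each finitely generated module over either of them becomes $\Lambda$-free after one more nonzero element is inverted. Indeed, for a good filtration, the associated graded module is the quotient of a finite free module over a quantum affine space by a submodule. By Dickson's lemma, finitely many elements of this submodule have leading monomials dividing all its leading monomials. Once their leading coefficients are inverted, the remaining monomials form a basis of the quotient.

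Changing $f$, we may thus assume that all homology modules of $G$ and of $\Al\otimes_{\Oq}G$ are $\Lambda$-free. Homology then commutes with specialization. Choose a root of unity $\zeta$ of large odd order with $f(\zeta)\ne0$, and indicate the specialization $A^{\frac12}=\zeta$ by a subscript. Then $G_\zeta$ is a free resolution of a finite-dimensional $\Oq_\zeta$-module $X$, and it is enough to prove that
$$H_i(\Al_\zeta\otimes_{\Oq_\zeta}G_\zeta)=\Tor_i^{\Oq_\zeta}(\Al_\zeta,X)$$
vanishes for $i>0$.

{\it Step 3: the support.} By (A4), $\Al_\zeta\otimes_{\Oq_\zeta}G_\zeta$ is a complex of length $3$ of finitely generated projective modules over the regular ring $Z_{\Sigma^\circ}=\mathbb{C}[{\rm SL}_2^{2g}]$. The module $X$ is killed by an ideal $J\subset Z_{\mathbb{A}}=\mathbb{C}[{\rm SL}_2]$ of finite codimension. As $J$ is central in $\Oq_\zeta$ and $\mu(J)$ is central in $\Al_\zeta$, the groups $\Tor_i^{\Oq_\zeta}(\Al_\zeta,X)$ are killed by $\mu(J)$. Their support therefore lies in finitely many fibers of
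$${\rm SL}_2^{2g}\to{\rm SL}_2, \qquad (u_1,v_1,\ldots,u_g,v_g)\mapsto[u_1,v_1]\cdots[u_g,v_g].$$

For $g=1$ the fiber over the identity has dimension $4$, and all other fibers have dimension $3$. For $g=2$, stratify a fiber by the value of $[u_1,v_1]$; its dimension is at most $\max\{3+3+3,\,4+4\}=9$. Each further pair of variables adds at most $6$. So for $g\ge2$ every fiber has codimension at least $3$.

By the acyclicity lemma of Peskine and Szpiro \cite{PS73}, a complex of length $3$ of finitely generated projective modules over a regular ring, whose homology is supported in codimension at least $3$, is exact in positive degrees. The proposition follows.
\end{proof}

\section{Heegaard splittings}

Let $M=H'\cup_\Sigma H$ be a splitting of genus $g\ge2$, with $H$ below $\Sigma$. Put $\Cat=\Cat(\Sigma)$ and
$$\Hh_i(M,\Sigma)=\Tor_i^{\Cat}\big(\Md(H'),\Md(H)\big).$$

\subsection{The module of a handlebody}

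Let $\alpha_1,\ldots,\alpha_g\subset\Sigma^\circ$ be a complete system of meridians of $H$. Place them in $\Sigma\times0$, and put
$$P=\Md(\Sigma\times I)[\alpha_1,\ldots,\alpha_g].$$
This is a complex of projective left $\Cat$-modules, with $\Cat$ acting at $\Sigma\times1$. Let $P^\flat$ be the same complex formed with $K^\flat$. Up to homotopy, $P$ is a direct summand of $P^\flat$.

\begin{lem}\label{lem:triangle}
$H_0(P)\cong H_3(P)\cong\Md(H)$, and $P$ has no other homology. Thus there is an exact triangle
\begin{align}
\Md(H)[3]\to P\to\Md(H)\to\Md(H)[4]  \label{eq:triangle}
\end{align}
in the derived category of $\Cat$-modules, where $[3]$ and $[4]$ denote shifts.
\end{lem}

\begin{proof}
Consider $\widetilde{P}=\Md(\Sigma^\circ\times I)[\alpha_1,\ldots,\alpha_g,\delta]$ as a complex of $\Cat(\Sigma^\circ)$-modules. By Proposition \ref{prop:flat} and Lemma \ref{lem:iterate}, it is quasi-isomorphic to $P$.

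For each $j$ there is a proper arc in $\Sigma^\circ$ crossing $\alpha_j$ once and missing the other meridians. Its product with $I$ is a disk as in Lemma \ref{lem:cancel}, and it remains so when handles are attached along the other meridians. So we may attach the $g$ handles one at a time, using Lemma \ref{lem:iterate}. The resulting manifold is $H$, and its boundary is the union of $\Sigma^\circ\times1$ and a disk $E$ with collar $\delta$. Hence $\widetilde{P}$ is also quasi-isomorphic to
$$\Md(H)[\delta]=\Md(H)\otimes_{\Cat(E)}\big(\Cat(E)\otimes_{\Cat(\delta)}K\big).$$
By (A1), (A2) and Lemma \ref{lem:koszul}(b), the complex in parentheses has homology $V_0$ in degrees $0$ and $3$, and none elsewhere. Tensoring over $\Cat(E)$ is exact, and $V_0$ is represented by the empty marking. This gives the stated homology, as $\Cat(\Sigma^\circ)$-modules.

The functor $\Cat(\Sigma^\circ)\to\Cat$ is full and essentially surjective, by general position. So these are also isomorphisms of $\Cat$-modules. Truncating $P$ gives (\ref{eq:triangle}).
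\end{proof}

Call a $\Cat$-module {\it null} if it vanishes on the empty marking and on all markings of odd cardinality.

The next argument extends to higher genus the slide over a sphere used by Hoste and Przytycki \cite{HP95}. The quotient of the braid group that it involves is the Heisenberg group studied in \cite{BPS}.

\begin{lem}\label{lem:braid}
A null module vanishes on every marking with fewer than $2g-2$ points.
\end{lem}

\begin{proof}
Let $X$ be a nonzero null module, and let $x$ be a marking of least cardinality $n$ with $X(x)\ne0$. Then $n\ge2$. Choose a nowhere vanishing vector field on $\Sigma^\circ$. We may assume that $x$ lies in a disk of $\Sigma^\circ$ on which the field is constant, and that $x$ is framed by the field. Framing braids by the same field, we obtain an action of the braid group $B_n(\Sigma^\circ)$ on $X(x)$.

The standard generator $\sigma_j$ equals $A\cdot{\rm id}+A^{-1}e_j$, where $e_j$ factors through a marking with $n-2$ points. Hence $\sigma_j$ acts as the scalar $A$. For $1\le r\le g$, let $a_r,b_r$ be the standard generators that move the first point around the $r$-th handle. They satisfy
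$$\sigma_1^{-1}a_r\sigma_1^{-1}b_r=b_r\sigma_1^{-1}a_r\sigma_1$$
in $B_n(\Sigma^\circ)$ \cite{Be04}. So their commutator acts as $A^{\pm2}$.

Let $\omega$ be a braid that takes the first point once around $\partial\Sigma^\circ$ and keeps the others fixed. We may choose it to be a product of one commutator for each handle and of $n-1$ loops around the other points. Each of these loops is conjugate to $\sigma_1^{\pm2}$. Therefore $\omega$ acts as $A^{2s}$, with $|s|\le g+n-1$.

In $\Sigma\times I$, the braid $\omega$ can be straightened across the deleted disk. The vector field has index $2-2g$ there, so $\omega$ becomes the trivial braid with $\pm(2g-2)$ twists in the framing of one strand. Thus $\omega$ also acts as $(-A^3)^{\pm(2g-2)}$. Comparing exponents gives $3(g-1)=|s|\le g+n-1$, that is, $n\ge2g-2$.
\end{proof}

\begin{lem}\label{lem:connect}
If $X$ is a null left $\Cat$-module and $i\le g-2$, then
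$$\Ext^i_{\Cat}(\Md(H),X)=0, \qquad \Tor_i^{\Cat}(\Md(H'),X)=0.$$
\end{lem}

\begin{proof}
The term of $K^\flat$ in degree $0$ is represented by the empty marking, and each other term is a direct summand of a module represented by at most $2$ points. So $P_i^\flat$ is a sum of direct summands of modules represented by at most $2i$ points. By Lemma \ref{lem:braid}, $\Hom(P_i^\flat,X)=0$ for $i\le g-2$. Hence $H^i(\Hom(P,X))=0$ in this range.

The triangle (\ref{eq:triangle}) gives an exact sequence
$$\Ext^{i-4}_{\Cat}(\Md(H),X)\to\Ext^i_{\Cat}(\Md(H),X)\to H^i(\Hom(P,X)),$$
and the first assertion follows by induction on $i$.

The same argument, turned upside down, applies to $\Md(H')$ and null right modules. The linear dual $X^\ast$ is such a module, and $\Tor_i^{\Cat}(\Md(H'),X)^\ast\cong\Ext^i(\Md(H'),X^\ast)$. This proves the second assertion.
\end{proof}

\subsection{Stabilization}

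\begin{prop}\label{prop:stabilize}
If $M=H'_+\cup_{\Sigma_+}H_+$ is the stabilization of $M=H'\cup_\Sigma H$, then $\Hh_i(M,\Sigma_+)\cong\Hh_i(M,\Sigma)$ for all $i$.
\end{prop}

\begin{proof}
On the new handle of $\Sigma_+$ there is a curve $\beta$ that bounds a disk in $H'_+$ and crosses the boundary of a disk in $H_+$ once. Put $W=(\Sigma_+\times I)(\beta)$, the handle being attached at $\Sigma_+\times1$. The lower boundary of $W$ is $\Sigma_+$, its upper boundary is $\Sigma$, and
$$H'_+=H'\cup_\Sigma W, \qquad H=W\cup_{\Sigma_+}H_+.$$
Seen from above, $W$ is $\Sigma\times I$ with a solid torus glued on along a disk in $\Sigma\times0$. By Lemma \ref{lem:disk}, $\Md(W;y)$ is a projective $\Cat$-module for each marking $y$ of $\Sigma_+$. So the functor
$$\Phi=\Md(W)\otimes_{\Cat(\Sigma_+)}-$$
takes projective $\Cat(\Sigma_+)$-modules to projective $\Cat$-modules.

We claim that $\beta$ is flat in $\Sigma_+\times I$. Take the hole of $\Sigma_+^\circ$ away from the new handle, and put $W^\circ=(\Sigma_+^\circ\times I)(\beta)$. In $\Sigma_+^\circ\times I$ the annulus $\delta$ is flat by Proposition \ref{prop:flat}, and $\beta$, being nonseparating, is flat by Lemma \ref{lem:cancel}. Lemma \ref{lem:iterate} gives quasi-isomorphisms
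$$\Md(\Sigma_+\times I)[\beta]\longleftarrow\Md(\Sigma_+^\circ\times I)[\beta,\delta]\longrightarrow\Md(W^\circ)[\delta].$$
Now $W^\circ$ is $\Sigma^\circ\times I$ with a solid torus glued on along a disk. Since $g\ge2$, Proposition \ref{prop:flat} and Lemma \ref{lem:disk} show that $\delta$ is flat in $W^\circ$. The claim follows.

Let $x$ be a marking of $\Sigma$, which we may take to lie in $(\Sigma_+\setminus\beta)\times1$. By the claim, $\Md(\Sigma_+\times I;x)[\beta]$ is a projective resolution of the right $\Cat(\Sigma_+)$-module $\Md(W;x)$. Hence
$$\Tor_i^{\Cat(\Sigma_+)}\big(\Md(W;x),\Md(H_+)\big)\cong H_i\big(\Md(H_+;x)[\beta]\big),$$
and this vanishes for $i>0$ by Lemma \ref{lem:cancel}.

Consequently, if $Q_+$ is a projective resolution of $\Md(H_+)$, then $\Phi(Q_+)$ is a projective resolution of $\Phi(\Md(H_+))=\Md(H)$. By (\ref{eq:glue}),
$$\Md(H')\otimes_{\Cat}\Phi(Q_+)\cong\Md(H'_+)\otimes_{\Cat(\Sigma_+)}Q_+.$$
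The two sides compute $\Hh_\ast(M,\Sigma)$ and $\Hh_\ast(M,\Sigma_+)$, respectively.
\end{proof}

By the Reidemeister--Singer theorem, any two Heegaard splittings of $M$ become isotopic after stabilizations. So $\Hh_i(M,\Sigma)$ is, up to isomorphism, the same for all splittings of genus at least $2$. We denote it by $\Hh_i(M)$.

\subsection{Proof of Theorem \ref{thm:stable} and Theorem \ref{thm:period}}

The first proof follows the usual comparison of an algebra with a corner of it, as in \cite{APT92}.

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Let $Q$ be a free resolution of the left $\Sk(\Sigma)$-module $\Sk(H)$, and put
$$\widetilde{Q}=\Cat(\emptyset,-)\otimes_{\Sk(\Sigma)}Q.$$
This is a complex of projective $\Cat$-modules with a natural map to $\Md(H)$. Since $\Md(H')\otimes_{\Cat}\widetilde{Q}=\Sk(H')\otimes_{\Sk(\Sigma)}Q$, the cone $Y$ of this map fits into an exact sequence
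\begin{align}
C_{i+1}\to T_i(M,\Sigma;\kk)\to\Hh_i(M)\to C_i, \qquad C_i=H_i\big(\Md(H')\otimes^{\mathbb{L}}_{\Cat}Y\big).  \label{eq:cone}
\end{align}

At the empty marking, $\widetilde{Q}\to\Md(H)$ is the quasi-isomorphism $Q\to\Sk(H)$. At a marking of odd cardinality, both sides vanish. So every $H_j(Y)$ is a null module.

Suppose $Y$ has nonzero homology, and let $j$ be minimal with $X=H_j(Y)\ne0$. Truncation gives a nonzero morphism $Y\to X[j]$ in the derived category. Each term of $\widetilde{Q}$ is a sum of copies of $\Cat(\emptyset,-)$, so the complex $\Hom(\widetilde{Q},X)$ is zero. It follows that
$$\Ext^j_{\Cat}(\Md(H),X)\cong\Hom(Y,X[j])\ne0,$$
and Lemma \ref{lem:connect} gives $j\ge g-1$.

Now consider the spectral sequence
$$\Tor_p^{\Cat}\big(\Md(H'),H_j(Y)\big)\Longrightarrow C_{p+j}.$$
We have just seen that its terms vanish for $j\le g-2$. By Lemma \ref{lem:connect}, they also vanish for $p\le g-2$. Hence $C_i=0$ for $i\le2g-3$, and the theorem follows from (\ref{eq:cone}).
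\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
By (\ref{eq:glue}), $\Md(H')\otimes_{\Cat}P=\Md(H')[\alpha_1,\ldots,\alpha_g]$, taken at the empty marking. Denote its homology by $\Hh_i^\circ$. The triangle (\ref{eq:triangle}) gives an exact sequence
\begin{align}
\Hh_i^\circ\to\Hh_i(M)\to\Hh_{i-4}(M)\to\Hh_{i-1}^\circ.  \label{eq:gysin}
\end{align}

Take for $\Sigma$ the twofold stabilization of a splitting $H'_0\cup H_0$ of genus $g_0$, and let $\alpha_{g_0+1},\alpha_{g_0+2}$ be the two new meridians. Each of them is dual to a disk in $H'$ that misses all the other $\alpha_j$. By Lemma \ref{lem:cancel} and Lemma \ref{lem:iterate}, $\Hh_\ast^\circ$ is the homology of $\Md(H'_0)[\alpha_1,\ldots,\alpha_{g_0}]$. Up to homotopy, this is a direct summand of the same complex formed with $K^\flat$, which lies in degrees $0,\ldots,3g_0$. So $\Hh_i^\circ=0$ for $i>3g_0$, and (\ref{eq:gysin}) gives $\Hh_i(M)\cong\Hh_{i-4}(M)$ for $i\ge3g_0+2$.

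For $S^3$ take $g_0=0$. Then $\Hh_i(S^3)\cong\Hh_{i-4}(S^3)$ for $i\ge2$, and (\ref{eq:gysin}) with $i=1$ gives $\Hh_1(S^3)=0$. Finally, $\Hh_0(S^3)=\Sk(S^3)=\kk$.
\end{proof}

\section{Laurent polynomial coefficients}

\begin{proof}[Proof of Theorem \ref{thm:integral}]
Put $R=\mathbb{Z}[A^{\pm1}]$ and $T=T_1(S^3,\Sigma_g;R)$. The skein modules of a thickened surface and of a handlebody are free over $R$. So $T_\ast(S^3,\Sigma_g;R)$ is the homology of the bar complex, which consists of free $R$-modules and commutes with change of coefficients. Its homology in degree $0$ is $\Sk_R(S^3)=R$, which is free and therefore splits off. By right exactness,
$$T\otimes_RR'\cong T_1(S^3,\Sigma_g;R')$$
for every commutative $R$-algebra $R'$.

Take $R'=\kk$. For $g\ge3$, Theorem \ref{thm:stable} and Theorem \ref{thm:period} give $T\otimes_R\kk\cong\Hh_1(S^3)=0$, so $T$ is torsion.

Now take $R'=\mathbb{C}$ with $A=-1$. Then $S=\Sk_{\mathbb{C}}(\Sigma_g)$ is a finitely generated commutative algebra, the class $[\gamma]$ of a knot depends only on its free homotopy class, and each representation $\rho:\pi_1(\Sigma_g)\to{\rm SL}_2(\mathbb{C})$ defines a homomorphism $S\to\mathbb{C}$ by $[\gamma]\mapsto-{\rm tr}\,\rho(\gamma)$ \cite{Bu97}. The skein modules of $H$ and $H'$ are quotients $S/J$ and $S/J'$, so
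$$T\otimes_R\mathbb{C}\cong\Tor_1^S(S/J',S/J)\cong(J\cap J')/JJ'.$$
This is a finitely generated module over $S/(J+J')=\Sk_{\mathbb{C}}(S^3)=\mathbb{C}$, so it has finite dimension.

Choose standard generators $a_1,b_1,\ldots,a_g,b_g$ of $\pi_1(\Sigma_g)$ such that the $a_i$ are trivial in $H$ and the $b_j$ are trivial in $H'$. Since links are unoriented, the $g^2$ elements
$$u_{ij}=[a_ib_j]-[a_ib_j^{-1}]$$
lie in $J\cap J'$. Evaluate $S$ on the representations
$$a_i\mapsto{\rm diag}(e^{s_i},e^{-s_i}), \qquad b_j\mapsto{\rm diag}(e^{t_j},e^{-t_j}).$$
Each element of $S$ becomes an even power series in $(s,t)$. Elements of $J$ and of $J'$ vanish at the trivial representation, hence vanish there to order at least $2$. So elements of $JJ'$ vanish to order at least $4$. On the other hand, $u_{ij}$ becomes $-4\sinh s_i\sinh t_j$, and the quadratic terms $-4s_it_j$ are linearly independent. Therefore the $u_{ij}$ are linearly independent modulo $JJ'$, and $\dim_{\mathbb{C}}(T\otimes_R\mathbb{C})\ge g^2$.
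\end{proof}

\end{document}
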